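\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\title{Fifteen Limit Cycles around a Hopf Point of a\\ Three-Dimensional Quadratic System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a quadratic system in $\mathbb R^3$ can have a fine focus of order fifteen from which fifteen hyperbolic limit cycles bifurcate under quadratic perturbations. The previous lower bound was thirteen. A planar cubic field with two chosen equilibria is, up to a change of time, the slow flow of a quadratic system with one fast variable. We apply this to a cubic Darboux center known to produce eleven cycles at first order. The quadratic system has four more parameters, whose Melnikov integrands have a pole on the line through the chosen equilibria. When this line approaches the center, the independence of sixteen focus values reduces to a determinant of order three, which we evaluate modulo $59$.
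\end{abstract}

{\small\noindent\textbf{Keywords.} Three-dimensional quadratic system, focus values, Hopf bifurcation, limit cycles, center manifold, Melnikov function.\par}

\section{Introduction}

How many limit cycles can be born from one equilibrium of a quadratic system? For an elementary focus or center in the plane, Bautin showed that the answer is three \cite{Bautin}. In $\mathbb R^3$ the corresponding equilibrium is a Hopf point, with eigenvalues $\pm i\omega$ and $\lambda$, where $\omega\lambda\ne0$. The small periodic orbits lie on a two-dimensional center manifold. The flow on that manifold is in general not quadratic, so Bautin's bound does not apply, and the largest possible number of small cycles is unknown.

Tian and Yu found seven cycles around a fine focus \cite{TianYu}. Yu and Han obtained ten by perturbing a center \cite{YuHan}. S\'anchez-S\'anchez and Torregrosa reached eleven \cite{ST}, and Gouveia and Queiroz obtained twelve from a jerk system \cite{GQ}. In 2022, Pessoa, Queiroz and Ribeiro found thirteen by perturbing a rigid center \cite{PQR}. To our knowledge, this is the best bound in the literature. These results rest on computer calculations of the focus values of the three-dimensional system.

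Planar cubic systems have a parallel history. Christopher obtained eleven cycles from the linear parts of the focus values at a Darboux center \cite{Christopher}. Yu and Tian, and then Gin\'e, Gouveia and Torregrosa, obtained twelve at special members of \.Zo\l\k{a}dek's family $CD_{31}^{(12)}$ \cite{Zoladek,YuTian,GGT}. In a recent preprint, Li, Tian and Yu gave a detailed account of the linear parts for this family and found a cubic fine focus of order thirteen \cite{LTY}. We ask whether a three-dimensional quadratic system can have more than thirteen small cycles.

We answer this by connecting the two problems. Fast variables are a familiar way to lower the degree of a system, for instance in chemical kinetics \cite{Wilhelm}. For a planar cubic field with two suitable equilibria, one fast variable is enough. We use systems of the form
\begin{equation}\label{eq:model}
\dot z=R(z)+uL(z)+u^2c,\qquad
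\eps\dot u=q(z)-\ell(z)u+bu^2,\qquad z=(x,y).
\end{equation}
Here $R$ is a quadratic and $L$ an affine planar field, $q$ is a quadratic and $\ell$ an affine function, $c\in\mathbb R^2$ and $b\in\mathbb R$. For $\eps\neq0$ this is a quadratic system in $\mathbb R^3$. For $c=b=\eps=0$ it reduces, up to a change of time, to the cubic field $\ell R+qL$. Following Christopher's method of linear parts, we show that each of the four parameters $c_1,c_2,b,\eps$ adds one cycle to the eleven supplied by the cubic field. The only machine calculation we use is the planar rank statement quoted in Proposition~\ref{prop:cubic}. We obtain the following theorem.

\begin{theorem}\label{thm:main}
There exists a real quadratic system in $\mathbb R^3$ with a Hopf point that has $\lambda<0$ and is a fine focus of order fifteen. Fifteen hyperbolic small-amplitude limit cycles bifurcate from this point under quadratic perturbations, and its local cyclicity is exactly fifteen.
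\end{theorem}

\section{The quadratic system and computation of the focus values}\label{sec:focus}

For planar vectors, write $Y\wedge Z=Y_1Z_2-Y_2Z_1$. We denote the derivative of a function $f$ along a field $Z$ by $Z(f)$, and along a constant vector $c$ by $\partial_cf$.

Throughout this section, $X$ is a cubic field with a nondegenerate center $C$. Let $H$ be an analytic first integral with a nondegenerate minimum $H(C)=0$. Let $\Gamma_h$ be the oval $H=h$, and let $\tau$ be the time of $X$. The Melnikov function of a perturbation $Y$ is
\[
M_Y(h)=\oint_{\Gamma_h}Y(H)\,\dd\tau .
\]
It is analytic at $h=0$ and vanishes there.

\subsection{Lifting a cubic field}

Suppose that $X$ has two further simple zeros with distinct abscissae. Let $\ell=y-nx-m$ vanish at both, and let $q(x)$ be the monic quadratic polynomial whose roots are these abscissae. The restriction of $X$ to the line $\ell=0$ is divisible by $q$. Hence
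\begin{equation}\label{eq:split}
X=\ell R+qL,\qquad L=L(x),\qquad \deg L\le1,\quad \deg R\le2 .
\end{equation}
For the rest of this section we assume $\ell(C)\ne0$.

Fix twelve fields $Y_1,\dots,Y_{12}$ of degree at most three, and put $X_\mu=X+\sum\mu_jY_j$. The two simple zeros persist. Thus $X_\mu$ has a decomposition \eqref{eq:split} whose terms are analytic in $\mu$. Substituting these terms in \eqref{eq:model} gives a family with parameter
\[
p=(\mu,c,b,\eps)\in\mathbb R^{16}.
\]
We abbreviate it as $\dot z=F(z,u)$, $\eps\dot u=G(z,u)$.

\subsection{Analyticity of the focus values at $\eps=0$}

At $p=0$, the equations $F=G=0$ have the solution $z=C$, $u=q(C)/\ell(C)$. It is nondegenerate, since $G_u=-\ell(C)$ and elimination of $u$ leaves the field $X/\ell$. It therefore continues to an equilibrium $(z_p,u_p)$ that is analytic in $p$.

A graph $u=\varphi(z)$ is invariant when
\begin{equation}\label{eq:inv}
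G(z,\varphi)=\eps\,D\varphi\cdot F(z,\varphi).
\end{equation}
We impose this equation through degree $40$ in $z-z_p$ on a polynomial $\varphi$ of degree at most $40$ with $\varphi(z_p)=u_p$. Since $F(z_p,u_p)=0$, terms of higher degree in $\varphi$ would not affect these conditions. At $p=0$, the Taylor polynomial of $q/\ell$ is a solution. The linearization in $\varphi$ at that solution is multiplication by $-\ell$, which is invertible on jets. The implicit-function theorem gives a solution $\varphi_p$ that is analytic in $p$ on a full neighborhood of $0$. Put
\[
Z_p(z)=\ell(z)F(z,\varphi_p(z)).
\]
When $c=b=\eps=0$, this field agrees with $X_\mu$ through degree $40$.

For small $p$ with $\eps\ne0$, the graph of $D\varphi_p(z_p)$ is invariant under the linearization of \eqref{eq:model}. It carries a pair of eigenvalues close to those of $DX(C)/\ell(C)$. The third eigenvalue is
\begin{equation}\label{eq:lambda}
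\lambda=\eps^{-1}G_u-D\varphi_p\cdot F_u
=\eps^{-1}\bigl(-\ell(C)+O(|p|)\bigr).
\end{equation}
It is too large to resonate with the pair at any order up to $40$. Consequently every invariant $C^{40}$ surface tangent to this plane has Taylor polynomial $\varphi_p$. The flow on such a surface agrees with $Z_p$ through degree $40$, up to a change of time that may reverse its direction.

Choose a complex polynomial coordinate $\zeta$, analytic in $p$, in which $Z_p$ has the Hopf normal form
$\dot\zeta=\zeta\sum_{j=0}^{16}\alpha_j|\zeta|^{2j}+O(|\zeta|^{34})$.
Put $K_p=|\zeta|^2$ and $v_j=2\operatorname{Re}\alpha_j$. Then
\begin{equation}\label{eq:lyap}
Z_p(K_p)=\sum_{j=0}^{16}v_j(p)K_p^{j+1}+O(|z-z_p|^{35}).
\end{equation}
Here $v_0$ is the trace, and the remaining $v_j$ are the focus values. They are analytic in $p$, including at $\eps=0$. They vanish at $p=0$ because $C$ is a center.

\subsection{The linear parts}

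Define $g$ near $C$ by $L(H)=\ell g$. For an analytic function $f$, put
\[
I_f(h)=\oint_{\Gamma_h}\frac f\ell\,\dd\tau .
\]

\begin{lemma}\label{lem:linear}
Associate with the parameters $\mu_1,\dots,\mu_{12},c_1,c_2,b,\eps$ the functions
\begin{equation}\label{eq:list}
M_{Y_1},\dots,M_{Y_{12}},\quad I_{q^2H_x},\quad I_{q^2H_y},\quad I_{q^2g},\quad I_{qX(g)} .
\end{equation}
Let $\mathcal J$ be the matrix whose columns are their Taylor coefficients of $h,\dots,h^{16}$. Then $\partial(v_0,\dots,v_{15})/\partial p$ at $p=0$ is obtained from $\mathcal J$ by left multiplication by an invertible lower triangular matrix.
\end{lemma}

\begin{proof}
Let a prime on $Z$, $K$, $v_j$, $\varphi$ or a parameter denote the derivative at $p=0$ in a fixed direction. By \eqref{eq:lyap}, $X(K_0)=O(|z-C|^{35})$. Hence $K_0=k(H)+O(|z-C|^{35})$, where $k(h)$ is the mean of $K_0$ on $\Gamma_h$. The function $k$ is analytic and has a simple zero at $0$. Differentiating \eqref{eq:lyap} gives
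\[
Z'(K_0)+X(K')=\sum_{j=0}^{15}v_j'K_0^{j+1}+O(|z-C|^{34}).
\]
Integration over $\Gamma_h$, whose period is $T(h)$, removes $X(K')$ and yields
\[
\frac{\dd k}{\dd h}\,M_{Z'}(h)=T(h)\sum_{j=0}^{15}v_j'\,k(h)^{j+1}+O(h^{17}).
\]
This is the triangular relation.

It remains to find $M_{Z'}$. In the direction $\mu_j$ we have $Z'=Y_j$ through degree $39$. In the other directions, differentiation of \eqref{eq:inv} gives, to the same order,
\[
\ell\varphi'=b'\frac{q^2}{\ell^2}-\frac{\eps'}{\ell}X\Bigl(\frac q\ell\Bigr),
\qquad Z'=\ell\varphi'L+\frac{q^2}{\ell}c'.
\]
Therefore
\[
Z'(H)=\frac{q^2\partial_{c'}H}{\ell}+b'\frac{q^2g}{\ell}-\eps'gX\Bigl(\frac q\ell\Bigr).
\]
Integration by parts along $\Gamma_h$ replaces the last term by $\eps'qX(g)/\ell$.
\end{proof}

\section{The cubic center and the critical parameter}\label{sec:cubic}

\subsection{The Darboux family}

For $\frac12<w<1$, put $\sigma=2w+3$ and let $X$ be the field
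\begin{equation}\label{eq:cubic}
\begin{aligned}
\dot x&=2x\bigl(10w\sigma xy-3(x+1)(x+2)-12wy^2\bigr),\\
\dot y&=6(y+1)(2wy^2-2wy+\sigma)+x\bigl(3y-4\sigma(wy^2+1)\bigr).
\end{aligned}
\end{equation}
This is the family $CD_{31}^{(12)}$ of \cite[Eq.~(6)]{LTY}, with the field divided by $5$. The coordinates used there are $(x,\sqrt w\,y)$, and the parameter is $a=5\sigma\sqrt w/4$. Put
\[
A=x(wy^2+1)+1,\qquad
B=8w^2xy^5+20w(x+1)y^3+15(x+2)y+10\sigma,\qquad V=xAB .
\]
Then
\begin{equation}\label{eq:darboux}
X=V\,(H_y,-H_x),\qquad H=\frac15\log\frac{A^5}{x^3B^2}+\text{const}.
\end{equation}
The center is
\[
C=(x_0,y_0)=\Bigl(\frac{3(2w+1)^2(w+2)}{d},\ \frac{7\sigma}{2d}\Bigr),
\qquad d=8w^3+24w^2+18w-3 .
\]
Both coordinates are positive, so $V(C)>0$. The function $H$ has a nondegenerate minimum at $C$ \cite[Sect.~2]{LTY}, and we choose the constant so that $H(C)=0$. Equation~\eqref{eq:darboux} implies
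\begin{equation}\label{eq:ident}
Y(H)=\frac{X\wedge Y}{V},\qquad X(V)=V\dv X .
\end{equation}

We use the following known result.

\begin{proposition}[{\cite[Sects.~2.2--2.3]{LTY}}; see also \cite{YuTian,GGT}]\label{prop:cubic}
Let $a^2>75/32$. Except at three values of $a^2$, one in each of the intervals $(4,5)$, $(55,56)$ and $(244,245)$, the coefficients of $h,\dots,h^{12}$ in $M_Y$ are linearly independent functionals on the fields $Y$ of degree at most three.
\end{proposition}

In our range, $a^2=25w\sigma^2/16$ lies between $12$ and $40$. No exceptional value occurs.

\subsection{Three collinear equilibria}

The point $S=(0,-1)$ is an equilibrium for every $w$. Put
\[
\chi(w)=20w^4+50w^3+15w^2-30w-12 .
\]
Since $\chi(\frac12)<0<\chi(1)$, we can fix a root $w_*\in(\frac12,1)$.

\begin{lemma}\label{lem:collinear}
For $w$ near $w_*$, the equilibrium $S$ is simple, and there is another simple equilibrium $N$ that is analytic in $w$ and has negative abscissa. The center lies on the line $SN$ for $w=w_*$, and for no other nearby value of $w$.
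\end{lemma}

\begin{proof}
The line $SC$ is $y=nx-1$, where
\[
n=\frac{y_0+1}{x_0}=\frac{8w^2+20w+15}{6(2w+1)(w+2)} .
\]
The point $N_0=\bigl(-w/(1+w),-1/w\bigr)$ lies on $A=0$. At this point,
\begin{equation}\label{eq:N0}
B=\frac{\chi(w)}{w^2(1+w)},\qquad
y-nx+1=\frac{\chi(w)}{6w(1+w)(2w+1)(w+2)} .
\end{equation}
By \eqref{eq:darboux}, both components of $X$ belong to the ideal $(A,B)$. Thus, at $w=w_*$, the point $N=N_0$ is an equilibrium on $SC$. We check in Section~\ref{sec:mod} that $S$ and $N$ are simple at $w_*$. It follows that $\dd A$ and $\dd B$ are independent at $N$, so the continuation of $N$ stays on $A=B=0$.

On $SC$, for every $w$, the second component of \eqref{eq:cubic} factors as
\[
x\,(wy+1)\bigl(4(3n-\sigma)y+\sigma(6n-4)\bigr).
\]
The last factor vanishes at $C$ and is not identically zero, since $6n>4$. If $N$ lies on $SC$, its ordinate must therefore be $-1/w$. The equation $A=0$ then gives $N=N_0$, and \eqref{eq:N0} gives $\chi(w)=0$.
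\end{proof}

From now on, \eqref{eq:split} denotes the decomposition determined by $S$ and $N$. Let $e=(e_1,e_2)$ be the constant vector $\dd L/\dd x$. By \eqref{eq:ident},
\[
g=\frac{R\wedge L}{V}.
\]
In particular, $g$ is analytic in $(z,w)$ near $(C,w_*)$.

At $w=w_*$, we parameterize the line by $t=x-x_0$. Since $X(C)=0$ and $q(x_0)\neq0$, we have $L=te$. Put $\gamma=R\wedge e$. Then
\begin{equation}\label{eq:critical}
X\big|_{\ell=0}=qt\,e,\qquad X\wedge e=\ell\gamma,\qquad g=\frac{t\gamma}{V}.
\end{equation}
A real line through a center is not invariant, so $e$ is transverse to the line.

\subsection{Reduction modulo $59$}\label{sec:mod}

The polynomial $\chi$ is irreducible over $\mathbb Q$, by Eisenstein's criterion at $5$ applied to the reversed polynomial. Its leading coefficient is prime to $59$, and $\chi(2)=12\cdot59$. Hence $w_*\mapsto2$ defines a homomorphism $\mathbb Z_{(59)}[w_*]\to\mathbb F_{59}$. It extends to fractions whose denominators have nonzero image. A real number in this ring is nonzero whenever its image is nonzero.

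The denominators $w$, $1+w$, $6(2w+1)(w+2)$ and $d$ reduce to $2$, $3$, $2$ and $16$. We find $n\equiv14$ and $C\equiv(4,-4)$, and the abscissa of $N$ reduces to $19$. Substitution in \eqref{eq:cubic} and division of $X\wedge e$ by $\ell\equiv y-14x+1$ give
\begin{align*}
X_1&\equiv-6x^3-15x^2y+11xy^2-18x^2-12x,& e&\equiv(-7,10),\\
X_2&\equiv24y^3+3xy^2+3xy-28x+18y-17,&
\gamma&\equiv-9y^2+(5x+9)y-21x^2+24x-1 .
\end{align*}
On the line we have $x\equiv t+4$ and $y\equiv14t-4$. The restrictions are
\begin{equation}\label{eq:data}
\begin{aligned}
q&\equiv-1-11t+t^2,& \gamma&\equiv-29+11t-4t^2,\\
\partial_e\gamma&\equiv-25-11t,& \dv X&\equiv17t-16t^2,\\
A&\equiv15+22t-13t^2-21t^3,\quad&
B&\equiv-25-11t-25t^2+25t^3-19t^5+9t^6 .
\end{aligned}
\end{equation}

At $S$ and $N$, the derivatives of $X$ in the coordinates $(x,\ell)$ are $(\dd q/\dd x)\,te$ and $R$. These equilibria are therefore simple exactly when $\gamma\ne0$ there. They correspond to $t\equiv-4$ and $t\equiv15$, where $\gamma\equiv-19$ and $\gamma\equiv3$. This completes the proof of Lemma~\ref{lem:collinear}.

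\section{Verification of the unfolding condition}\label{sec:rank}

By Proposition~\ref{prop:cubic}, we can fix $Y_1,\dots,Y_{12}$ so that the leading $12\times12$ block of $\mathcal J$ is invertible at $w_*$, and hence for all nearby $w$. This block involves only the functions $M_{Y_j}$. By Lemma~\ref{lem:collinear}, the whole construction of Section~\ref{sec:focus} applies when $w$ is near $w_*$ and different from it.

\begin{proposition}\label{prop:rank}
For every $w\ne w_*$ sufficiently close to $w_*$, the leading principal minors of $\mathcal J$ of orders $15$ and $16$ are nonzero.
\end{proposition}

The four new integrals have a branch point at the level of $H$ that is tangent to the line. This level tends to $0$ as $w\to w_*$, whereas the functions $M_{Y_j}$ remain analytic on a fixed disc. We use this difference to separate the two groups of columns.

\subsection{The singular parts of the integrals}

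Use $(x,\ell)$ as coordinates. Apply the analytic Morse lemma with parameters first in $x$ and then in $\ell$. This gives coordinates $(\xi,\eta)$, analytic in $w$ near $w_*$, in which $H=\xi^2+\eta^2$ and $\xi$ depends only on $\ell$ and $w$. Thus
\[
\ell=(\delta-\xi)U,\qquad X=\Omega\,(\xi\partial_\eta-\eta\partial_\xi),
\]
where $U$ and $\Omega$ are analytic and nowhere zero. We choose the sign of $\eta$ so that $\Omega>0$. The function $\delta=\delta(w)$ has an isolated zero at $w_*$.

\begin{lemma}\label{lem:singular}
Let $f$ be analytic in $(z,w)$. On the line $\ell=0$, write the even part in $\eta$ of $\eta f/X(\ell)$ as $E_f(\eta^2)$. For $\delta\neq0$ and $0<h<\delta^2$,
\begin{equation}\label{eq:singular}
I_f(h)=2\pi\operatorname{sgn}(\delta)\,\frac{E_f(h-\delta^2)}{\sqrt{\delta^2-h}}+P_f(h).
\end{equation}
Both $E_f$ and $P_f$ are jointly analytic in their argument and $w$ near $(0,w_*)$.
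\end{lemma}

\begin{proof}
Put $\Psi=f/(\Omega U)$. In polar coordinates, $I_f$ is the integral of $\Psi\,\dd\theta/(\delta-\xi)$ over the circle of radius $\sqrt h$. On the line, $X(\ell)=\Omega U\eta$, so $\Psi(\delta,\eta)=\eta f/X(\ell)$.

The difference $\Psi(\xi,\eta)-\Psi(\delta,\eta)$ is divisible by $\delta-\xi$. The odd part of $\Psi(\delta,\eta)$ contributes nothing to the integral. Its even part equals $E_f(h-\xi^2)$ on the circle, and $E_f(h-\xi^2)-E_f(h-\delta^2)$ is again divisible by $\delta-\xi$. The circle integrals of the two quotients are analytic in $(h,w)$, and their sum is $P_f$. The remaining term follows from
\[
\int_0^{2\pi}\frac{\dd\theta}{\delta-\sqrt h\cos\theta}
=\frac{2\pi\operatorname{sgn}\delta}{\sqrt{\delta^2-h}} .\qedhere
\]
\end{proof}

Let $\tilde e$ be the direction vector of the line with first component $1$. For $\delta\ne0$, the vectors $e/\delta$ and $\tilde e$ form a basis for the parameter $c$. In proving Proposition~\ref{prop:rank}, we may therefore replace the last four functions in \eqref{eq:list} by the integrals of
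\[
f_1=\delta^{-1}q^2\partial_eH,\qquad f_2=q^2\partial_{\tilde e}H,\qquad
f_3=q^2g,\qquad f_4=qX(g).
\]
Write $I_i$, $E_i$ and $P_i$ for the corresponding terms of \eqref{eq:singular}. For $i=1$, we apply the lemma to $\delta f_1$ and divide by $\delta$. Each Taylor coefficient of each $P_i$ is then $O(|\delta|^{-1})$.

The function $E_1$ remains analytic at $w_*$. Indeed, on the line,
\[
f_1=\frac{q^3}{V}\,\frac{L\wedge e}{\delta},
\]
and $L\wedge e$ does not depend on $x$. We evaluate it at $(\xi,\eta)=(\delta,0)$, where $qL=X=\Omega\delta\,\partial_\eta$. The vector $\partial_\eta$ is tangent to the line and $e$ is transverse to it. Hence $(L\wedge e)/\delta$ is analytic and nonzero at $w_*$. In particular, $E_1(0)\ne0$ there.

\subsection{The determinant at the critical parameter}

\begin{lemma}\label{lem:jets}
Let $w=w_*$ and $m\in\{3,4\}$. Then $E_1(s),\dots,E_m(s)$ are linearly independent modulo $s^m$.
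\end{lemma}

\begin{proof}
For $i\geq2$, let $\rho_i$ be the restriction of $f_i/X(\ell)$ to the line. By \eqref{eq:critical}, $X(\ell)=\kappa qt$ there, with $\kappa=\partial_e\ell\ne0$. Equations \eqref{eq:ident} and \eqref{eq:critical} give
\begin{equation}\label{eq:rho}
\kappa V\rho_2=(e\wedge\tilde e)\,q^2,\qquad
\kappa V\rho_3=q\gamma,\qquad
\kappa V\rho_4=e_1q\gamma+W,
\end{equation}
where
\[
W=qt\,\partial_e\gamma-\gamma\dv X .
\]
These three functions $\rho_i$ are regular at $t=0$, so $E_2(0)=E_3(0)=E_4(0)=0$. Since $E_1(0)\ne0$, a linear relation modulo $s^m$ cannot involve $E_1$.

The odd part of $\rho_i$ in $\eta$ is $E_i(\eta^2)/\eta$. On the line we have $H=\eta^2$, and both $\eta$ and $t$ are local coordinates at $C$. A relation among $E_2,\dots,E_m$ modulo $s^m$ would therefore make a nontrivial combination of $\rho_2,\dots,\rho_m$ equal to a polynomial in $H$ modulo $t^{2m-2}$. By \eqref{eq:rho}, it suffices to prove the following two statements.
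\begin{enumerate}
\item $V,\ VH,\ q^2,\ q\gamma$ are independent modulo $t^4$.
\item $V,\ VH,\ VH^2,\ q^2,\ q\gamma,\ W$ are independent modulo $t^6$.
\end{enumerate}

Multiply the restrictions of $V$ and $H$ by constants so that their leading coefficients are $1$, and call the results $\widehat V$ and $\widehat H$. By \eqref{eq:ident} and \eqref{eq:critical},
\[
\frac{\dd\widehat H}{\dd t}=\frac{2tq}{q(x_0)\widehat V}.
\]
Modulo $59$ we have $V(C)\equiv-25$ and $q(x_0)\equiv-1$. Integration through degree five divides only by $2,3,4,5$. All the required coefficients can thus be reduced modulo $59$. From \eqref{eq:data} we obtain
\[
\widehat H\equiv t^2-16t^3-17t^4+3t^5+O(t^6)
\]
and the entries of Table~\ref{tab:jets}.

\begin{table}[htbp]
\caption{Taylor coefficients on the critical line, modulo $59$.}\label{tab:jets}
\centering
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
 &$1$&$t$&$t^2$&$t^3$&$t^4$&$t^5$\\
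\midrule
$\widehat V$&$1$&$-24$&$-12$&$-20$&$11$&$26$\\
$\widehat V\widehat H$&$0$&$0$&$1$&$19$&$1$&$-7$\\
$\widehat V\widehat H^2$&$0$&$0$&$0$&$0$&$1$&$3$\\
$q^2$&$1$&$22$&$1$&$-22$&$1$&$0$\\
$q\gamma$&$29$&$13$&$-28$&$-4$&$-4$&$0$\\
$W$&$0$&$-13$&$-11$&$-14$&$-16$&$0$\\
\bottomrule
\end{tabular}
\end{table}

Use the first three rows to remove the coefficients of $1,t^2,t^4$ from the last three. The remaining coefficients of $t,t^3,t^5$ form the matrix
\[
\begin{pmatrix}-13&-13&16\\ 1&-17&-7\\ -13&18&-3\end{pmatrix}.
\]
Its leading minor of order two is $234\equiv-2$, which proves statement~1. Its determinant is $-6771\equiv14$, which proves statement~2.
\end{proof}

\subsection{Independence of the sixteen focus values}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Fix $m\in\{3,4\}$. We must show that the coefficients of $h,\dots,h^{12+m}$ in
$M_{Y_1},\dots,M_{Y_{12}},I_1,\dots,I_m$ form an invertible matrix. We perform three invertible column operations.

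First, replace the $M_{Y_j}$ by combinations $M_j=h^j+O(h^{13})$, $1\le j\le12$, that are analytic in $w$ at $w_*$. Second, use Lemma~\ref{lem:jets} to replace $I_1,\dots,I_m$ by combinations, with coefficients analytic at $w_*$, for which
\[
E_i(s)=s^{i-1}+O(s^m),\qquad 1\le i\le m.
\]
Third, subtract combinations of the $M_j$ to remove the coefficients of $h,\dots,h^{12}$ from each $P_i$. The remaining coefficients of $P_i$ are still $O(|\delta|^{-1})$.

Now put $h=\delta^2r$. Divide $M_j$ by $\delta^{2j}$ and $I_i$ by $2\pi(-1)^{i-1}\delta^{2i-3}$, and let $w\to w_*$. The rescaled $M_j$ tends to $r^j$. By \eqref{eq:singular}, the singular part of the rescaled $I_i$ tends to
\[
(1-r)^{i-3/2}.
\]
Both limits are uniform on the complex disc $|r|\le\frac12$, so the Taylor coefficients converge. The contribution of $P_i$ to the coefficient of $r^k$ is zero for $1\le k\le12$. For $k\ge13$ it is $O(|\delta|^{2k-2i+2})$, which tends to zero.

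The limiting matrix is block triangular. One diagonal block is the identity of order $12$. The other consists of the coefficients of $r^k$ in $(1-r)^{i-3/2}$, namely
\[
\frac{1}{k!}\prod_{l=0}^{k-1}\Bigl(l-i+\frac32\Bigr),
\qquad 13\le k\le12+m,\quad 1\le i\le m .
\]
Divide row $k$ by its nonzero entry in column $m$. Column $i$ becomes a nonzero constant multiple of $\prod_{l=i+1}^{m}(k-l+\frac32)$, a polynomial in $k$ of degree exactly $m-i$. The determinant of this block is therefore a nonzero multiple of a Vandermonde determinant. The limiting matrix is invertible, and so is the original matrix for small $\delta\ne0$.
\end{proof}

\section{Hopf cyclicity}

We now prove Theorem~\ref{thm:main}. Fix $w\ne w_*$ as in Proposition~\ref{prop:rank}.

\paragraph{A fine focus of order fifteen.}
By Lemma~\ref{lem:linear} and the minor of order $16$, the map $p\mapsto(v_0,\dots,v_{15})$ is an analytic diffeomorphism near $p=0$. Let $p(\nu)$ be the curve defined by
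\[
v_0=\dots=v_{14}=0,\qquad v_{15}=\nu .
\]
The last component of $p$ is $\eps$. By Cramer's rule, $\dd\eps/\dd\nu$ at $\nu=0$ is the ratio of the leading minors of orders $15$ and $16$ of the Jacobian. It is therefore nonzero. Fix a small $\nu\ne0$ whose sign gives $\eps\,\ell(C)>0$.

At $p_*=p(\nu)$, system \eqref{eq:model} is a quadratic system in $\mathbb R^3$. Its equilibrium has a pair of nonzero imaginary eigenvalues because $v_0=0$, and $\lambda<0$ by \eqref{eq:lambda}. On the center manifold, the first fourteen focus values vanish and the fifteenth does not.

\paragraph{Fifteen small-amplitude limit cycles.}
The system depends analytically on $p$ near $p_*$, where $\eps\ne0$. Take a parameter-dependent center manifold of class $C^{40}$ \cite{Kuznetsov}. By Section~\ref{sec:focus}, its Taylor polynomial at $z_p$ is $\varphi_p$. Thus \eqref{eq:lyap} holds for the flow on this manifold after the change of time by $\ell$.

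For small $\beta>0$, choose $p$ so that
\[
\sum_{j=0}^{15}v_j(p)K^j=\nu\prod_{i=1}^{15}(K-i\beta).
\]
Then $p\to p_*$ as $\beta\to0$. Use $r=K_p/\beta$ as a coordinate on a ray from the equilibrium, and let $\Pi_\beta$ be the return map. The return time tends to a limit $T_*>0$. Integrating \eqref{eq:lyap} over one turn gives
\[
\beta^{-15}\bigl(\Pi_\beta(r)-r\bigr)\longrightarrow T_*\,\nu\,r\prod_{i=1}^{15}(r-i)
\]
in $C^1$ on $[\frac12,16]$. The fifteen simple zeros persist for small $\beta$. They give fifteen limit cycles that are hyperbolic on the center manifold and shrink to the equilibrium as $\beta\to0$. The remaining nontrivial multiplier of each cycle tends to $\exp(2\pi\lambda/\omega)<1$, so the cycles are hyperbolic in $\mathbb R^3$.

Every small periodic orbit of a nearby system lies on its center manifold, and a planar fine focus of order $k$ produces at most $k$ limit cycles under smooth perturbation. The local cyclicity is therefore exactly fifteen. This proves Theorem~\ref{thm:main}.\qed

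\section{Conclusion}

A single Hopf point of a three-dimensional quadratic system can produce fifteen limit cycles. Eleven come from the cubic slow flow, three from the terms in $u^2$, and one from the singular parameter $\eps$. Since the cycles are hyperbolic, they persist on a nonempty open set of quadratic systems.

The proof gives the existence of the fine focus without numerical values for its coefficients, and it does not determine the maximal cyclicity. A quadratic system in $\mathbb R^3$ has $30$ coefficients, of which $17$ remain after affine changes of coordinates and a rescaling of time. Whether sixteen or seventeen small cycles can occur remains open.

\begin{thebibliography}{99}\small
\bibitem{Bautin} N.~N. Bautin, On the number of limit cycles appearing with variation of the coefficients from an equilibrium state of the type of a focus or a center, \emph{Mat. Sb.} 30(72) (1952), 181--196.
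\bibitem{Christopher} C. Christopher, Estimating limit cycle bifurcations from centers, in \emph{Differential Equations with Symbolic Computation}, Birkh\"auser, Basel, 2005, 23--35.
\bibitem{GGT} J. Gin\'e, L.~F.~S. Gouveia and J. Torregrosa, Lower bounds for the local cyclicity for families of centers, \emph{J. Differential Equations} 275 (2021), 309--331.
\bibitem{GQ} L.~F.~S. Gouveia and L. Queiroz, Lower bounds for the cyclicity of centers of quadratic three-dimensional systems, arXiv:2110.13255.
\bibitem{Kuznetsov} Yu.~A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed., Springer, New York, 2004.
\bibitem{LTY} F. Li, Y. Tian and P. Yu, Thirteen limit cycles around a single singular point in a planar cubic polynomial system, arXiv:2612.20120.
\bibitem{PQR} C. Pessoa, L. Queiroz and J.~D. Ribeiro, Cyclicity of rigid centers on center manifolds of three-dimensional systems, arXiv:2202.12155.
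\bibitem{ST} I. S\'anchez-S\'anchez and J. Torregrosa, Hopf bifurcation in 3-dimensional polynomial vector fields, \emph{Commun. Nonlinear Sci. Numer. Simul.} 105 (2022), 106068.
\bibitem{TianYu} Y. Tian and P. Yu, Seven limit cycles around a focus point in a simple three-dimensional quadratic vector field, \emph{Internat. J. Bifur. Chaos} 24 (2014).
\bibitem{Wilhelm} T. Wilhelm, Chemical systems consisting only of elementary steps -- a paradigma for nonlinear behavior, \emph{J. Math. Chem.} 27 (2000), 71--88.
\bibitem{YuHan} P. Yu and M. Han, Ten limit cycles around a center-type singular point in a 3-d quadratic system with quadratic perturbation, \emph{Appl. Math. Lett.} 44 (2015), 17--20.
\bibitem{YuTian} P. Yu and Y. Tian, Twelve limit cycles around a singular point in a planar cubic-degree polynomial system, \emph{Commun. Nonlinear Sci. Numer. Simul.} 19 (2014), 2690--2705.
\bibitem{Zoladek} H. \.Zo\l\k{a}dek, Remarks on ``The classification of reversible cubic systems with center'', \emph{Topol. Methods Nonlinear Anal.} 8 (1996), 335--342.
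\end{thebibliography}

\end{document}
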